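\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{TA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\title[Local energy decay for the ILW equation]{A short proof of local energy decay for the Intermediate Long Wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz, Ponce and Saut proved that if the $L^1$-norm of a solution of the Intermediate Long Wave equation is $O(t^a)$, $0\le a<1/2$, then its energy in the region $|x|\lesssim t^{1-a}/\log t$ tends to zero along a sequence of times. We give a short proof of this theorem by averaging in time the Fourier transforms of $u$ and $u^2$. It needs no time-dependent weights, commutator lemmas or fractional Leibniz rule, and it does not use complete integrability. It also gives more: the local energy tends to zero in time average, with a rate, in every region of size $o(t^{1-a})$. With no $L^1$ assumption the same holds in regions of size $o(t^{2/3})$.
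\end{abstract}

\maketitle

\section{Introduction and main results}

This note deals with real-valued solutions $u=u(t,x)$ of the Intermediate Long Wave (ILW) equation
\begin{equation}\label{ILW}
\partial_t u+\mathcal T_\delta\partial_x^2u+\frac1\delta\,\partial_xu+u\,\partial_xu=0,\qquad (t,x)\in\R\times\R,
\end{equation}
a model for internal waves in a stratified fluid of finite depth $\delta>0$, see \cite{Jo}, \cite{KKD} and the survey \cite{Sa}. With the convention $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, the operator $\mathcal T_\delta$ has symbol $i\coth(\delta\xi)$. Hence \eqref{ILW} reads
\begin{equation}\label{ILWF}
\partial_t\widehat u+\frac{i\xi}{2}\,\widehat{u^2}=i\,\Omega_\delta(\xi)\,\widehat u,
\qquad \Omega_\delta(\xi):=\xi\,\mathcal L_\delta(\xi),\quad \mathcal L_\delta(\xi):=\xi\coth(\delta\xi)-\frac1\delta .
\end{equation}
As in \cite{MPS}, we write $p(\partial_x)$ for the Fourier multiplier with symbol $p(\xi)$, and we set
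\[
q_\delta(\xi):=\sqrt{\Omega_\delta'(\xi)} .
\]
This symbol is even, and of order $1/2$ at infinity.

Throughout, solutions belong to the class
\begin{equation}\label{class}
u\in C(\R:H^s(\R))\cap C^1(\R:H^{s-2}(\R)),\qquad s>3/2,
\end{equation}
in which the initial value problem is globally well posed \cite{ABFS}. They conserve
\begin{equation}\label{CL}
I_2=\int u^2\,dx\qquad\text{and}\qquad I_3=\int\Big(u\,\mathcal L_\delta(\partial_x)u-\frac13u^3\Big)dx,
\end{equation}
as one sees by pairing the equation with $u$ and with $\mathcal L_\delta(\partial_x)u-u^2/2$.

Building on work of Mu\~noz and Ponce on the Korteweg-de Vries (KdV) and Benjamin-Ono (BO) equations \cite{MuPo1}, \cite{MuPo2}, Mu\~noz, Ponce and Saut obtained the following decay result for solutions of any size.

\begin{TA}[{\cite[Theorem 1.1]{MPS}}]
Let $u$ be a solution of \eqref{ILW} in the class \eqref{class}. Suppose that there are $a\in[0,1/2)$ and $c_0>0$ with
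\begin{equation}\label{Growth}
\sup_{t\in[0,T]}\|u(t)\|_1\le c_0\,(1+T^2)^{a/2}\qquad\text{for all }T>0,
\end{equation}
and put $b=1-a$. Then for every $C>0$
\begin{equation}\label{AS}
\liminf_{t\to\infty}\int_{|x|\le Ct^b/\log t}\big(u^2+(q_\delta(\partial_x)u)^2\big)(t,x)\,dx=0 .
\end{equation}
\end{TA}

The proof in \cite{MPS} differentiates two virial functionals, each carrying two time-dependent scales tuned by logarithms. It treats the dispersive term by two commutator estimates, and the cubic term by a special class of weights and the fractional Leibniz rule of \cite{KPV}. Later Linares and Ponce \cite{LP}, following \cite{MMPP} and \cite{FLMP}, refined the virial method so as to dispense with \eqref{Growth} in the regions $|x|<t^\beta$, $\beta<2/3$. This covers Theorem A for $a>1/3$. For $0\le a\le1/3$ we know of no proof other than the original one.

Our purpose is to give an elementary proof of Theorem A, in the following stronger form.

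\begin{thm}\label{TH1}
Under the hypotheses of Theorem A there is $c=c(\delta,c_0,\|u(0)\|_{H^{1/2}})$ such that, for all $T\ge1$ and $R\ge T^{1/2}$,
\begin{equation}\label{main}
\frac1T\int_0^T\!\!\int_{|x|\le R}\big(u^2+(q_\delta(\partial_x)u)^2\big)(t,x)\,dx\,dt\le c\,\Big(\frac{R}{T^{b}}\Big)^{1/4}.
\end{equation}
In particular, \eqref{AS} holds.
\end{thm}

\begin{rem}
The average in \eqref{main} thus tends to zero whenever $R=o(T^b)$. For $a=0$ this range is optimal. Indeed, for a soliton $u=Q(x-vt)$, $v>0$, see \cite{Jo}, and $R=\theta T$, the contribution of $u^2$ tends to $\min(1,\theta/v)\|Q\|_2^2>0$.
\end{rem}

\begin{rem}
The idea of the proof is that the time average of the flux of a conserved density has a small Fourier transform at frequencies of size $1/R$. For the density $u$ the flux is essentially $u^2/2$. For the density $u^2$ it is essentially $\frac23u^3-(q_\delta(\partial_x)u)^2$, by the elementary inequality \eqref{key} below, which takes the place of both commutator estimates.

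The use of these two densities, in this order, and of the sign of the first flux comes from \cite{MuPo1}, \cite{MuPo2} and \cite{MPS}. The second balance law is a form of Kato's smoothing identity \cite{Ka}. The multiplier $q_\delta$ and the use of the boundedness of $\Omega_\delta''$ are taken from \cite{MPS}. Estimating the mass of an interval through low frequencies is classical, as in Esseen's concentration inequality \cite{Es}.
\end{rem}

A small change in the argument gives a result with no $L^1$ hypothesis. For solutions in the class \eqref{class}, it extends the energy decay of \cite{LP} to all regions of size $o(t^{2/3})$.

\begin{thm}\label{TH2}
Let $u$ be any solution of \eqref{ILW} in the class \eqref{class}. There is $c=c(\delta,\|u(0)\|_{H^{1/2}})$ such that, for all $T\ge1$ and $R\ge T^{1/2}$, the left hand side of \eqref{main} is at most $c\,(R^{3/2}/T)^{1/4}$.
\end{thm}

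\begin{rem}
The non-existence of breathers follows at once. If $u$ has period $\omega$ in time, take $T=N\omega$, $R=T^{1/2}$ and let $N\to\infty$ to get $\|u(0)\|_2=0$.
\end{rem}

The symbol $q_\delta$ above is the one defined in \cite[Section 2]{MPS}. The expansions listed for it in \cite[Theorem 1.1]{MPS} carry different constants, for instance $\sqrt\xi$ in place of $\sqrt{2\xi}$ at infinity. The next statement shows that this makes no difference.

\begin{cor}\label{COR}
Theorem A remains true if $q_\delta$ is replaced by any continuous, real, even symbol $p$ such that $p(\xi)-\gamma|\xi|^{1/2}\to0$ as $|\xi|\to\infty$, for some $\gamma\in\R$. In particular, it holds with $D_x^{1/2}u$ in place of $q_\delta(\partial_x)u$.
\end{cor}

Section 2 contains the whole proof of Theorem \ref{TH1}, and hence of Theorem A. The two complements, Theorem \ref{TH2} and Corollary \ref{COR}, are proved in Section 3.

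\section{Proof of Theorem \ref{TH1}}

We drop the subscript $\delta$, and let $c$ denote constants with the dependence allowed in the theorem being proved. We begin by recalling two standard facts.

First, $\mathcal L$ is smooth and even, $\mathcal L(0)=0$, and for $\xi>0$
\begin{equation}\label{symbol}
\mathcal L'(\xi)=\frac{\sinh(2\delta\xi)-2\delta\xi}{2\sinh^2(\delta\xi)}>0,\qquad
\Omega(\xi)=\xi^2-\frac\xi\delta+\frac{2\xi^2}{e^{2\delta\xi}-1}.
\end{equation}
So $\Omega$ is smooth and odd, $\Omega'\ge0$, $\Omega'(0)=0$ and $K:=\|\Omega''\|_\infty<\infty$. In particular $|\Omega(\xi)|\le K\xi^2$ and $q(\xi)^2\le K|\xi|$.

Second, since $\mathcal L(\xi)\ge|\xi|-1/\delta$, the conservation laws \eqref{CL} and the Gagliardo-Nirenberg inequality $\|f\|_3^3\le c\|f\|_2^2\|D_x^{1/2}f\|_2$ give
$\|D_x^{1/2}u\|_2^2\le I_3+I_2/\delta+cI_2\|D_x^{1/2}u\|_2$.
Thus $u$ is bounded in $H^{1/2}(\R)$, and by Sobolev embedding
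\begin{equation}\label{bound}
\|u(t)\|_2+\|u(t)\|_3+\|u(t)\|_4+\|q(\partial_x)u(t)\|_2\le c\qquad\text{for all }t .
\end{equation}

Now define the fluxes
\[
F_1:=\frac12u^2,\qquad F_2:=\frac23u^3-(q(\partial_x)u)^2 .
\]

\begin{lem}\label{flux}
For $n=1,2$, $t\ge0$ and $k\ne0$,
\begin{equation}\label{balance}
\big|\partial_t\widehat{u^n}(t,k)+ik\,\widehat{F_n}(t,k)\big|\le Kk^2\,\|u^n(t)\|_1 .
\end{equation}
\end{lem}

\begin{proof}
For $n=1$ this follows from \eqref{ILWF} and $|\Omega(k)|\le Kk^2$. (By \eqref{Growth}, each term in the time-integrated form of \eqref{ILWF} is continuous in the frequency, so \eqref{ILWF} holds at every frequency.)

For $n=2$, multiply \eqref{ILW} by $2e^{-ikx}u$ and integrate in $x$, which is allowed since $u\in C(\R:H^1)\cap C^1(\R:H^{-1})$. The dispersive term gives a convolution, which we symmetrize under $\xi\mapsto k-\xi$. As $\Omega$ is odd and $q$ is even, we obtain
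\[
\partial_t\widehat{u^2}(k)+ik\,\widehat{F_2}(k)
=\frac{i}{2\pi}\int\big[\Omega(\xi)-\Omega(\xi-k)-k\,q(\xi)q(\xi-k)\big]\,\widehat u(\xi)\,\widehat u(k-\xi)\,d\xi .
\]
The values of $\Omega'$ on the segment joining $\xi-k$ to $\xi$ form an interval of length at most $K|k|$. This interval contains $(\Omega(\xi)-\Omega(\xi-k))/k$, by the mean value theorem. It also contains $q(\xi)q(\xi-k)$, which is the geometric mean of two of its points. Hence
\begin{equation}\label{key}
\big|\Omega(\xi)-\Omega(\xi-k)-k\,q(\xi)q(\xi-k)\big|\le Kk^2,
\end{equation}
and \eqref{balance} follows from the Cauchy-Schwarz inequality and Plancherel's identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Put $\ve:=R/T^b$. By \eqref{bound} we may assume $\ve\le1$. For $n=1,2$ let
\[
G_n(x):=\frac1T\int_0^TF_n(t,x)\,dt .
\]
On $[0,T]$ we have $|\widehat{u^n}|\le\|u^n\|_1\le cT^a$, by \eqref{Growth} and \eqref{bound}. Integrate \eqref{balance} over $[0,T]$, divide by $|k|T$, and take $k=\kappa/R$. Since $1/R\le R/T$, this gives
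\begin{equation}\label{small}
\big|\widehat{G_n}(\kappa/R)\big|\le cT^a\Big(\frac{R}{|\kappa|T}+\frac{|\kappa|}{R}\Big)\le c\,\ve\,\big(|\kappa|^{-1}+|\kappa|\big).
\end{equation}
Also $|\widehat{G_n}|\le\|G_n\|_1\le c$ by \eqref{bound}, so that $|\widehat{G_n}|\le c\,|\widehat{G_n}|^{1/2}$. Writing the Gaussian as a Fourier integral, we find
\begin{equation}\label{gauss}
\begin{aligned}
\Big|\int e^{-x^2/R^2}G_n(x)\,dx\Big|
&=\frac1{\sqrt{4\pi}}\Big|\int e^{-\kappa^2/4}\,\widehat{G_n}(\kappa/R)\,d\kappa\Big|\\
&\le c\,\ve^{1/2}\int e^{-\kappa^2/4}\big(|\kappa|^{-1}+|\kappa|\big)^{1/2}d\kappa\le c\,\ve^{1/2}.
\end{aligned}
\end{equation}

Let $\langle f\rangle:=\frac1T\int_0^T\!\int e^{-x^2/R^2}f\,dx\,dt$, so that \eqref{gauss} reads $|\langle F_n\rangle|\le c\,\ve^{1/2}$. The case $n=1$ says that $\langle u^2\rangle\le c\,\ve^{1/2}$. The case $n=2$, the Cauchy-Schwarz inequality and \eqref{bound} then give
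\begin{equation}\label{end}
\big\langle(q(\partial_x)u)^2\big\rangle=\tfrac23\langle u^3\rangle-\langle F_2\rangle
\le\langle u^2\rangle^{1/2}\langle u^4\rangle^{1/2}+c\,\ve^{1/2}\le c\,\ve^{1/4}.
\end{equation}
Since $e^{-x^2/R^2}\ge e^{-1}$ for $|x|\le R$, this proves \eqref{main}.

Finally, take $T$ large and $R=CT^b/\log T$. Then $R\ge T^{1/2}$ because $b>1/2$, and $Ct^b/\log t\le R$ for $t\in[T/2,T]$. By \eqref{main}, the integral in \eqref{AS} is at most $2c\,(C/\log T)^{1/4}$ at some time $t\in[T/2,T]$. This proves \eqref{AS}.
\end{proof}

\section{Proof of Theorem \ref{TH2} and Corollary \ref{COR}}

\begin{proof}[Proof of Theorem \ref{TH2}]
Now put $\ve:=R^{3/2}/T$, and assume again that $\ve\le1$. In view of \eqref{end}, it suffices to show that $|\langle F_n\rangle|\le c\,\ve^{1/2}$ for $n=1,2$.

The case $n=2$ of Lemma \ref{flux} does not use \eqref{Growth}, and $\|u^2\|_1$ is constant. So for $n=2$ the estimates \eqref{small} and \eqref{gauss} apply with $a=0$, and give $|\langle F_2\rangle|\le c\,(R/T)^{1/2}\le c\,\ve^{1/2}$.

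For $n=1$, set
\[
m(k):=|\widehat u(0,k)|+|\widehat u(T,k)|+\frac KT\int_0^T|\widehat u(t,k)|\,dt,\qquad m_R(\kappa):=R^{-1/2}\,m(\kappa/R).
\]
Then $\|m_R\|_2=\|m\|_2\le c$, by the conservation of $I_2$. Integrating \eqref{ILWF} over $[0,T]$ yields, for almost every $\kappa$,
\[
\big|\widehat{G_1}(\kappa/R)\big|\le\Big(\frac{R}{|\kappa|T}+\frac{|\kappa|}{R}\Big)m(\kappa/R)\le\ve\,\big(|\kappa|^{-1}+|\kappa|\big)\,m_R(\kappa).
\]
We use this in place of \eqref{small} in \eqref{gauss}. By H\"older's inequality,
\[
|\langle F_1\rangle|\le c\,\ve^{1/2}\,\big\|e^{-\kappa^2/4}\big(|\kappa|^{-1}+|\kappa|\big)^{1/2}\big\|_{4/3}\,\|m_R\|_2^{1/2}\le c\,\ve^{1/2},
\]
since $|\kappa|^{-2/3}$ is integrable near the origin.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
By \eqref{symbol}, $q(\xi)-\sqrt{2|\xi|}\to0$ as $|\xi|\to\infty$. So $r:=p-\gamma q/\sqrt2$ is continuous and vanishes at infinity. Given $\eta>0$, we can therefore choose $g\in C_0^\infty(\R)$ with $\|r-\widehat g\|_\infty\le\eta$. If $[-R,R]$ contains the support of $g$, then Plancherel's identity and Young's inequality give
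\[
\|r(\partial_x)u(t)\|_{L^2(|x|\le R)}\le\eta\,\|u(0)\|_2+\|g\|_1\,\|u(t)\|_{L^2(|x|\le2R)} .
\]
Take $R=CT^b/\log T$ and apply \eqref{main} with radius $2R$. Letting $T\to\infty$ and then $\eta\to0$, we get
\[
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{|x|\le CT^b/\log T}\big(u^2+(p(\partial_x)u)^2\big)\,dx\,dt=0 .
\]
We conclude as at the end of Section 2.
\end{proof}

\end{document}
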